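\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption $\langle$A$\rangle$}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}\newcommand{\Holes}{\mathfrak H}
\newcommand{\sfx}{\mathsf x}\newcommand{\sfd}{\mathsf d}
\newcommand{\sfc}{\mathsf c}\newcommand{\sfD}{\mathsf D}
\newcommand{\sft}{\mathsf t}\newcommand{\sfs}{\mathsf s}
\newcommand{\sfh}{\mathsf h}\newcommand{\sfq}{\mathsf q}
\newcommand{\rmM}{\mathrm M}\newcommand{\dd}{\,\mathrm d}
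\newcommand{\eps}{\varepsilon}\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Trc}{Trc}\DeclareMathOperator{\GapVar}{GapVar}
\DeclareMathOperator{\Jmp}{Jmp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Visco-Energetic evolution of brittle fractures:\\
the energy balance for the Dal Maso--Toader scheme\\
with arbitrary cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the incremental scheme for brittle fracture in which the
Francfort--Marigo energy is corrected by the squared $L^2$ distance from the
previous displacement. Dal Maso and Toader introduced it in 2002 and obtained
an energy inequality, in the plane and for cracks with a bounded number of
components. The correction is not controlled by the dissipated crack area, and
the energy balance has remained open.

We prove that the scheme converges, up to subsequences, to a Visco-Energetic
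solution, in every dimension and with no restriction on the path, topology or
regularity of the cracks. Stresses and crack areas converge at every time. The
viscous dissipation concentrates on the jumps, where it is accounted for exactly
by optimal transitions.

The proof rests on a lower energy estimate that needs no Poincar\'e inequality
on the cracked body. Its test functions come from a nonlinear sequential
predictor whose error map is nearly nonexpansive.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In the variational theory of brittle fracture of Francfort and Marigo \cite{FM},
the state of a body $\Omega\subset\R^n$ under generalized antiplane shear
consists of a crack $K\subset\overline\Omega$ and a scalar displacement $u$,
which may jump across $K$. The total energy is
$\frac12\|\nabla u\|^2+\cH(K)$, where $\|\cdot\|$ is the $L^2(\Omega)$ norm and
$\cH:=\cH^{n-1}$. The evolution is driven by a boundary displacement $g(t)$.

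This paper deals with the viscous Incremental Minimization scheme
\begin{equation}\label{IMintro}
 \min\Big\{\tfrac12\|\nabla u\|^2+\cH(K)+\tfrac\lambda2\|u-u^{i-1}\|^2:\
 K\supset K^{i-1},\ u=g(t^i)\text{ on }\partial\Omega\setminus K\Big\},
\end{equation}
proposed by Dal Maso and Toader \cite{DT2}, where $\lambda>0$ is fixed. Our aim
is to identify the energy that its limits dissipate as the time step vanishes.

\paragraph{\em Energetic solutions.}
For $\lambda=0$ the limits are globally stable and satisfy an energy balance.
This was proved in \cite{DT1} for planar cracks with a bounded number of
components, and in \cite{FL,DFT} for arbitrary cracks, using the space $SBV$;
see \cite{CF} for a recent extension to cohesive energies. Global stability
forces a crack to appear as soon as some distant configuration has less energy.
A long bar, for instance, breaks under an arbitrarily small stress.

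\paragraph{\em Viscous corrections.}
The last term in \eqref{IMintro} is meant to prevent such jumps. For $n=2$ and
cracks with a bounded number of components, \cite[Thm.~3.3]{DT2} provides limits
satisfying a localized stability condition and the \emph{inequality}
\begin{equation}\label{DTineq}
 \tfrac12\|\nabla u(t)\|^2+\cH(K(t))\le\tfrac12\|\nabla u(s)\|^2+\cH(K(s))
 +\int_s^t(\nabla u(r),\nabla\dot g(r))\dd r,\qquad s\le t.
\end{equation}
It does not say how much energy is lost, or whether energy can be lost while the
crack grows continuously.

Minotti and Savar\'e \cite{MS} found the form of the energy balance for schemes
of this kind and called their limits \emph{Visco-Energetic} (VE) solutions.
Their existence theorem requires the viscous correction $\delta$ to be compatible
with the dissipation distance $\sfd$, typically by being of higher order. They
single out corrections not controlled by $\sfd$ as an open problem, and mention
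two cases: $\sfd=0$, and the model of \cite{DT2}. For the first we refer to
\cite{ARS,AFKS}. The second is the subject of this paper.

The closest result on fracture is due to Dal Maso, Rossi, Savar\'e and Toader
\cite{DRST}. They construct VE solutions in the plane, for cracks with finitely
many components. To fit the abstract theory they charge a fixed cost for each new
component, and replace the $L^2$ term by a geometric correction of higher order
in the crack length. Vanishing-viscosity results such as \cite{KMZ,ToZa} need a
prescribed or constrained crack path. Larsen \cite{Larsen} treats arbitrary
cracks through a different notion of locality, based on energy barriers. For the
parabolic scaling of \eqref{IMintro}, energy inequalities are proved in
\cite{CD,BM}.

\paragraph{\em The energy balance.}
We pose \eqref{IMintro} in $SBV$, for every $n\ge2$ and $\lambda>0$, with no
further penalization. Theorem \ref{thm:main} shows that its limits satisfy
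\[
 \tfrac12\|\nabla u(t)\|^2+\cH(K(t))+\Jmp([0,t])
 =\tfrac12\|\nabla u(0)\|^2+\cH(K(0))+\int_0^t(\nabla u(r),\nabla\dot g(r))\dd r,
\]
where $\Jmp$ is the sum of the Visco-Energetic costs of \cite{MS}, net of the new
crack area, over the jump times. In particular \eqref{DTineq} is an equality on
every interval without jumps. Each jump is resolved by an optimal transition,
made of steps of \eqref{IMintro} at frozen load and of stable states. The discrete
crack areas converge at every time, so no energy disappears into microcracks.

\paragraph{\em The lower energy estimate.}
The main difficulty is to show that a curve of stable states cannot lose energy
continuously (Theorem \ref{thm:lower}). The classical argument divides the curve
into $N$ pieces and tests stability with the displacement increments
$w_1,\dots,w_N$. Here it leaves the error $\frac\lambda2\sum_i\|w_i\|^2$. A
general crack may nearly detach infinitely many regions, which can move by a
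large amount, and many times, at almost no elastic cost. There is no Poincar\'e
inequality on $\Omega\setminus K$, and the energy estimates do not even bound
this sum.

We use the fact that the first variation of the energy vanishes on functions
that jump only on the existing crack. Hence $w_i$ can be replaced by
$w_i-\Phi_i(w_1,\dots,w_{i-1})$, for an arbitrary nonlinear $\Phi_i$. We are led
to \emph{predict} $w_i(x)$ from its past values, with a small total square error
and without increasing the total Dirichlet energy. The bound on the crack area
implies that, outside a very small set, the sequence $(w_i(x))_i$ is close to one
of polynomially many (in $N$) model sequences. Theorem \ref{thm:pred} constructs
a predictor for any $D$ bounded sequences whose error is $O(D^\alpha)$, with
$\alpha>0$ arbitrarily small, and is $(1+\eps)$-Lipschitz near each of them. The
exceptional set is cut away by an additional crack of negligible area, and a
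linear filter removes the remaining error.

\paragraph{\em Scope.}
We use the maximum principle and the quadratic form of the elastic energy, so
vectorial elasticity and body forces are not covered. The parameter $\lambda$ is
arbitrary but fixed. We make no claim on the limit $\lambda\to\infty$.

\paragraph{\em Plan of the paper.}
Section \ref{sec:prel} fixes the setting and recalls what we need on the
convergence of cracks. \emph{\bfseries The main results are stated in Section
\ref{sec:VE}.} Section \ref{sec:ex} illustrates the stability condition. The
proofs occupy the last three sections: Section \ref{sec:pred} builds the test
functions, Section \ref{sec:ineq} derives the lower energy estimate, and Section
\ref{sec:conv} proves the convergence of the scheme.

\section*{List of notation}
\begin{tabular}{ll}
$\cV$, $\cV(K)$ & displacements vanishing outside $\Omega$, \eqref{V}\\
$\|\varphi\|_\lambda^2$ & $\|\nabla\varphi\|^2+\lambda\|\varphi\|^2$\\
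$K_k\wto K$ & convergence of cracks, Section \ref{ss:cracks}\\
$X$, $\sfx=(v,K)$ & state space and states, Section \ref{ss:scheme}\\
$\cE$, $\cP$ & energy and power, \eqref{EP}\\
$\sfd$, $\delta$, $\sfD$ & dissipation, viscous correction and their sum, \eqref{ddelta}\\
$\cR$, $\rmM$ & residual stability function and minimal set, \eqref{R}\\
$E^-$, $E^+$ & infimum and supremum of $E\subset\R$\\
$\Holes(E)$ & the holes of a compact $E$: bounded components of $\R\setminus E$\\
$\Trc$, $\sfc$ & transition cost and jump cost, Definition \ref{def:trc}
\end{tabular}

\section{Notation, assumptions and preliminary results}\label{sec:prel}

\subsection{Displacements, cracks and loads}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let
$\lambda,T>0$. The scalar product of $L^2(\Omega)$ is $(\cdot,\cdot)$. Vectors and
matrices carry the Euclidean norm. Inclusions between cracks are meant up to
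$\cH$-null sets. With the usual notation for $SBV$ functions \cite{AFP}, we set
\begin{equation}\label{V}
\begin{gathered}
 \cV:=\big\{v\in SBV(\R^n)\cap L^\infty:\ \nabla v\in L^2,\ \cH(J_v)<\infty,\
 v=0\text{ a.e.\ outside }\Omega\big\},\\
 \cV(K):=\{v\in\cV:\ J_v\subset K\}.
\end{gathered}
\end{equation}

\begin{assumptionA}
The load $g$ belongs to $AC([0,T];H^1(\Omega))$. The initial crack
$K_0\subset\overline\Omega$ is a Borel set with $\cH(K_0)<\infty$, and
$v_0\in\cV(K_0)$. There is $M$ such that $|v_0+g(0)|\le M$ and $|g(t)|\le M$
a.e.\ in $\Omega$, for every $t$.
\end{assumptionA}

A \emph{crack} is a Borel set $K$ with $K_0\subset K\subset\overline\Omega$ and
$\cH(K)<\infty$. The displacement at time $t$ is $u=v+g(t)$ with $v\in\cV(K)$.
This imposes $u=g(t)$ on $\partial\Omega\setminus K$. A traction-free part of
$\partial\Omega$ is modelled by including it in $K_0$.

All our statements are invariant under the change of time
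$t\mapsto t+\int_0^t\|\dot g\|_{H^1}$. In the proofs we therefore assume that $g$
is Lipschitz with values in $H^1(\Omega)$.

We write $v_k\wto v$ if $v_k\to v$ in $L^2$, $\nabla v_k\to\nabla v$ weakly in
$L^2$, and $\|v_k\|_\infty+\cH(J_{v_k})$ is bounded. By Ambrosio's theorem
\cite[Thms.~4.7, 4.8]{AFP}, a sequence in $\cV$ with
$\|v_k\|_\infty+\|\nabla v_k\|+\cH(J_{v_k})$ bounded has a subsequence converging
in this sense to some $v\in\cV$. Moreover \cite[Rem.~1.1]{DFTb},
\begin{equation}\label{lsc}
 v_k\wto v\quad\Rightarrow\quad
 \cH(J_v\setminus K)\le\liminf_k\cH(J_{v_k}\setminus K)\quad\text{for every crack }K.
\end{equation}

We also use the following standard chain rule. If $w\in\cV^N$ and $f$ is a
Lipschitz map on $\R^N$ with $f(0)=0$, the components of $f\circ w$ belong to
$\cV(\bigcup_iJ_{w_i})$. Furthermore $|\nabla(f\circ w)(x)|\le\Lambda|\nabla w(x)|$
at a.e.\ $x$ such that $f$ is $\Lambda$-Lipschitz near $w(x)$.

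\subsection{Convergence of cracks}\label{ss:cracks}

According to \cite{DFT}, sets $K_k$ with $\sup_k\cH(K_k)<\infty$
\emph{$\sigma^2$-converge} to $\hat K$ if the following holds, for functions in
$SBV(\R^n)$ with no condition on the support:
\begin{enumerate}[a)]
\item if $z_j\wto z$ and $J_{z_j}\subset K_{k_j}$ with $k_j\uparrow\infty$, then
$J_z\subset\hat K$;
\item there are $z_k\wto z$ with $J_{z_k}\subset K_k$ and $J_z=\hat K$.
\end{enumerate}
When the $K_k$ are cracks we then write $K_k\wto K:=\hat K\cup K_0$.

\begin{proposition}[\cite{FL,DFT}]\label{prop:cracks}\
\begin{enumerate}[i)]
\item A sequence of increasing crack-valued maps on an interval, with uniformly
bounded measure, has a subsequence converging at every point to an increasing map.
\item If $K_k\wto K$, then $\cH(K)\le\liminf_k\cH(K_k)$. If also
$K_k\subset K_k'\wto K'$, then $K\subset K'$.
\item If $K_k\wto K$, $v_k\in\cV(K_k)$ and $v_k\wto v$, then $v\in\cV(K)$.
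\item If $K_k\wto K$ and $\varphi\in\cV$, there are $\varphi_k\in\cV$ with
$\|\varphi_k-\varphi\|_\lambda\to0$ and
\[
\limsup_k\cH(J_{\varphi_k}\setminus K_k)\le\cH(J_\varphi\setminus K).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Claim i) is \cite[Thm.~4.8]{DFT}. Claims ii) and iii) follow from a), b) and
\eqref{lsc} with the crack $K_0$. The Jump Transfer Theorem \cite[Thm.~2.1]{FL},
applied to the functions in b) as in \cite[Sec.~3.1]{DFTb}, gives $\varphi_k$
vanishing outside $\Omega$ such that $\varphi_k\to\varphi$ in $L^1$,
$\nabla\varphi_k\to\nabla\varphi$ in $L^2$, and
$\cH\big((J_{\varphi_k}\setminus K_k)\setminus(J_\varphi\setminus\hat K)\big)\to0$.
Since $K_0\subset K_k$, we obtain iv) by truncating at $\pm(\|\varphi\|_\infty+1)$.
\end{proof}

\section{Visco-Energetic (VE) evolutions of brittle fractures}\label{sec:VE}

\subsection{The viscous incremental scheme}\label{ss:scheme}

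Let $\tau=\{0=t^0<t^1<\dots<t^{N_\tau}=T\}$ be a partition, with mesh $|\tau|$.

\begin{definition}[Discrete solutions]
Set $(v^0,K^0):=(v_0,K_0)$ and write $u^i:=v^i+g(t^i)$. For $i\ge1$ let $v^i$ solve
\begin{equation}\label{IM}
 \min_{v\in\cV}\ \tfrac12\|\nabla v+\nabla g(t^i)\|^2+\cH(J_v\setminus K^{i-1})
 +\tfrac\lambda2\|v+g(t^i)-u^{i-1}\|^2,\tag{IM$_\lambda$}
\end{equation}
and let $K^i:=K^{i-1}\cup J_{v^i}$. The interpolant $(u_\tau(t),K_\tau(t))$ equals
$(u^i,K^i)$ for $t\in(t^{i-1},t^i]$, and $(u^0,K^0)$ for $t=0$.
\end{definition}

Truncating $v+g(t^i)$ at $\pm M$ strictly decreases the functional unless it has
no effect. By induction, Ambrosio's theorem and \eqref{lsc}, minimizers exist and
all of them satisfy $|u^i|\le M$.

The equilibrium displacement of a detached piece of the body is determined only up
to a constant, and \eqref{IM} is insensitive to that constant. We therefore define
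$X$ as the set of pairs $\sfx=(v,K)$, with $K$ a crack and $v\in\cV(K)$, where
pairs with the same crack and the same gradient are identified. It is a metric
space with the distance $\|\nabla v-\nabla v'\|+\cH(K\triangle K')$. With
$u=v+g(t)$, energy and power are
\begin{equation}\label{EP}
 \cE(t,\sfx):=\tfrac12\|\nabla u\|^2,\qquad
 \cP(t,\sfx):=(\nabla u,\nabla\dot g(t)).
\end{equation}
If $K\subset K'$, the dissipation and its viscous correction are
\begin{equation}\label{ddelta}
 \sfd(\sfx,\sfx'):=\cH(K'\setminus K),\quad
 \delta(\sfx,\sfx'):=\inf\big\{\tfrac\lambda2\|\varphi\|^2:\varphi\in\cV(K'),\
 \nabla\varphi=\nabla v'-\nabla v\big\}.
\end{equation}
Otherwise both are $+\infty$. With $\sfD:=\sfd+\delta$, the residual stability
function is
\begin{equation}\label{R}
\begin{aligned}
 \cR(t,\sfx):={}&\cE(t,\sfx)-\inf_{\sfx'\in X}\big\{\cE(t,\sfx')+\sfD(\sfx,\sfx')\big\}\\
 ={}&\sup_{\varphi\in\cV}\big\{-(\nabla u,\nabla\varphi)
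 -\tfrac12\|\varphi\|_\lambda^2-\cH(J_\varphi\setminus K)\big\}\ \ge0,
\end{aligned}
\end{equation}
and $\rmM(t,\sfx)$ is the set of states $\sfx'$ attaining the infimum. We call
$\sfx$ \emph{stable at time $t$} if $\cR(t,\sfx)=0$, that is,
\begin{equation}\label{S}
 -(\nabla u,\nabla\varphi)\le\tfrac12\|\varphi\|_\lambda^2+\cH(J_\varphi\setminus K)
 \qquad\text{for every }\varphi\in\cV.\tag{S$_\sfD$}
\end{equation}
This is the stability condition of \cite{DT2}, tested against all cracks. By
scaling $\varphi$, it implies $(\nabla u,\nabla\varphi)=0$ for $\varphi\in\cV(K)$.

\subsection{Transition costs and VE solutions}

The next two definitions are those of \cite{MS}, written in the metric space $X$.
We call a map into $X$ \emph{bounded} if its values have representatives $v$ that
are uniformly bounded in $L^\infty$.

\begin{definition}[Transition cost]\label{def:trc}
A transition is a bounded continuous map $\vartheta=(v,K):E\to X$, where
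$E\subset\R$ is compact and $K$ is increasing. We set
\begin{gather*}
 \GapVar(\vartheta,E):=\sum_{I\in\Holes(E)}\delta(\vartheta(I^-),\vartheta(I^+)),\\
 \Trc(t,\vartheta,E):=\sfd(\vartheta(E^-),\vartheta(E^+))+\GapVar(\vartheta,E)
 +\sum_{s\in E\setminus\{E^+\}}\cR(t,\vartheta(s)).
\end{gather*}
The jump cost $\sfc(t,\sfx,\sfx')$ is the infimum of $\Trc(t,\vartheta,E)$ over the
transitions with $\vartheta(E^-)=\sfx$ and $\vartheta(E^+)=\sfx'$. A transition
attaining it is optimal. When $\sfd(\sfx,\sfx')<\infty$ we put
$\Delta_\sfc(t,\sfx,\sfx'):=\sfc(t,\sfx,\sfx')-\sfd(\sfx,\sfx')\ge0$.
\end{definition}

Let $\sfx=(v,K):[0,T]\to X$ have one-sided limits everywhere, with $K$ increasing.
We agree that $\sfx(0-)=\sfx(0)$ and $\sfx(T+)=\sfx(T)$. We denote by
$\mathrm J_\sfx$ the set of discontinuity times, and set
\[
 \Jmp(\sfx,[0,t]):=\sum_{0<r\le t}\Delta_\sfc(r,\sfx(r-),\sfx(r))
 +\sum_{0\le r<t}\Delta_\sfc(r,\sfx(r),\sfx(r+)).
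\]

\begin{definition}[VE solutions]
Such a curve is a Visco-Energetic solution if $\sfx(t)$ is stable at time $t$ for
every $t\notin\mathrm J_\sfx$, and for every $t\in[0,T]$
\begin{equation}\label{EB}
 \cE(t,\sfx(t))+\cH(K(t)\setminus K(0))+\Jmp(\sfx,[0,t])
 =\cE(0,\sfx(0))+\int_0^t\cP(r,\sfx(r))\dd r.\tag{E$_{\sfd,\sfc}$}
\end{equation}
\end{definition}

\subsection{Main results}

\begin{theorem}[Convergence of the scheme and energy balance]\label{thm:main}
Let Assumption $\langle$A$\rangle$ hold, let $|\tau_k|\to0$, and choose any
solutions $(u^i_k,K^i_k)$ of \eqref{IM} on the partitions $\tau_k$. There are a
subsequence and a VE solution $\sfx=(v,K)$ with $\sfx(0)=(v_0,K_0)$ such that:
\begin{enumerate}[i)]
\item For every $t\in[0,T]$, with $u(t)=v(t)+g(t)$,
\[
 \nabla u_{\tau_k}(t)\to\nabla u(t)\text{ in }L^2,\qquad
 K_{\tau_k}(t)\wto K(t),\qquad\cH(K_{\tau_k}(t))\to\cH(K(t)).
\]
\item For every $t\in\mathrm J_\sfx$ there is an optimal transition
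$\vartheta_t:E_t\to X$ from $\sfx(t-)$ to $\sfx(t+)$, passing through $\sfx(t)$, with
\[
 \cE(t,\sfx(t-))-\cE(t,\sfx(t+))=\Trc(t,\vartheta_t,E_t).
\]
It is stable at every accumulation point of $E_t$, and
$\vartheta_t(I^+)\in\rmM(t,\vartheta_t(I^-))$ for every $I\in\Holes(E_t)$.
\item The viscous dissipation concentrates on the jumps: for every $f\in C([0,T])$,
\[
 \lim_k\sum_i f(t^i_k)\,\tfrac\lambda2\|u^i_k-u^{i-1}_k\|^2
 =\sum_{t\in\mathrm J_\sfx}f(t)\GapVar(\vartheta_t,E_t).
\]
\end{enumerate}
\end{theorem}

The proof relies on an estimate for arbitrary stable curves. We formulate it so as
to cover evolutions in time and transitions at once.

\begin{definition}[Monotone paths]
Let $E\subset\R$ be compact. A monotone path on $E$ consists of
\begin{itemize}
\item a continuous nondecreasing $\sft:E\to[0,T]$ with $\sft(I^-)=\sft(I^+)$ for
all $I\in\Holes(E)$;
\item a bounded map $\vartheta=(v,K):E\to X$ such that $K$ is increasing and
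$s\mapsto\nabla v(s)$ is continuous in $L^2$.
\end{itemize}
For $r$ in the interval $\sft(E)$ let $\sfs(r):=\min\sft^{-1}(r)$. The total energy
along the path, net of the external work, is
\begin{equation}\label{F}
 F(s):=\cE(\sft(s),\vartheta(s))+\cH(K(s))
 -\int_{\sft(E^-)}^{\sft(s)}\cP(r,\vartheta(\sfs(r)))\dd r.
\end{equation}
\end{definition}

\begin{theorem}[Lower energy estimate]\label{thm:lower}
Let $(\sft,\vartheta)$ be a monotone path such that $\vartheta(s)$ is stable at
time $\sft(s)$ for all but countably many $s\in E$. Then
\[
 F(E^-)-F(E^+)\le\sum_{I\in\Holes(E)}\big(F(I^-)-F(I^+)\big)_+.
\]
In particular, $F$ is nondecreasing if $E$ is an interval.
\end{theorem}

\begin{corollary}\label{cor:c}
For all $t\in[0,T]$ and $\sfx,\sfx'\in X$ we have
$\sfc(t,\sfx,\sfx')\ge\cE(t,\sfx)-\cE(t,\sfx')$.
\end{corollary}
\begin{proof}
A transition of finite cost is a monotone path with $\sft\equiv t$, and it is stable
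outside a countable set. By \eqref{R},
$F(I^-)-F(I^+)\le\delta(\vartheta(I^-),\vartheta(I^+))+\cR(t,\vartheta(I^-))$ on each
hole. Now apply Theorem \ref{thm:lower}.
\end{proof}

\section{An example: the strength of an uncracked body}\label{sec:ex}

It is shown in \cite{DT2} that no crack appears in a smooth planar configuration if
$\lambda$ is large. A short argument in the spirit of the calibrations of
\cite{ABD} gives the explicit stability threshold.

\begin{proposition}
Let $g(t)\in C^2(\overline\Omega)$ be harmonic, let $K_0\subset\partial\Omega$, and
let $\partial_\nu g(t)=0$ on $K_0$. If $|\nabla g(t)|\le\lambda^{1/4}$ in $\Omega$,
then $(0,K_0)$ is stable at time $t$.
\end{proposition}
\begin{proof}
Let $u=g(t)$, $\varphi\in\cV$ and $\psi:=f(\varphi)$, where $f(0)=0$ and
$f'(r)=(1-\lambda^{1/4}|r|)_+$. The jumps of $\psi$ have size at most
$\lambda^{-1/4}$, so the Gauss--Green formula gives
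$|(\nabla u,\nabla\psi)|\le\cH(J_\varphi\setminus K_0)$. Moreover
$|\nabla u\cdot\nabla(\varphi-\psi)|\le\lambda^{1/2}|\varphi||\nabla\varphi|$, whose
integral is at most $\frac12\|\varphi\|_\lambda^2$.
\end{proof}

\begin{example}[A bar]
Let $\Omega=(0,\ell)\times\omega$, $K_0=(0,\ell)\times\partial\omega$ and
$g(t)=tx_1$. The uncracked state violates global stability as soon as $t^2>2/\ell$.
It satisfies \eqref{S} for $t\le\lambda^{1/4}$, whatever the length. Test \eqref{S}
with multiples of the function equal to $\sinh(\sqrt\lambda x_1)$ for $x_1<\ell/2$
and to $\sinh(\sqrt\lambda(x_1-\ell))$ for $x_1>\ell/2$. This shows that stability
fails when $t^2>\sqrt\lambda\coth(\sqrt\lambda\ell/2)$. Thus the constant
$\lambda^{1/4}$ is optimal, and it plays the role of a material strength.
\end{example}

\section{Prediction of the displacement increments}\label{sec:pred}

\subsection{A nearly nonexpansive predictor}

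This subsection is finite dimensional. For $w\in\R^N$ and $0\le i\le N$ let
$|w|_i^2:=\sum_{j\le i}w_j^2$, and let $B_1(w)$ be the open unit ball centred at $w$.
A \emph{predictor} is a Lipschitz map $\Phi:\R^N\to[-1,1]^N$ whose $j$-th component
depends only on $w_1,\dots,w_{j-1}$. Its \emph{error map} is $Z(w):=w-\Phi(w)$.

\begin{theorem}\label{thm:pred}
For all $\alpha,\eps\in(0,1)$ there is a constant $C$ with the following property.
For every $N$ and every finite nonempty $A\subset[-1,1]^N$ there is a predictor
whose error map is $(1+\eps)$-Lipschitz and bounded by $C(\#A)^\alpha$ on each ball
$B_1(a)$, $a\in A$.
\end{theorem}

Without the Lipschitz bound this is the classical problem of prediction with expert
advice \cite{CL}. Our starting point is projected gradient descent. The next lemma
is a two-trajectory version of the inequality behind \cite{CLW,HSK}, and gives the
exponent $\alpha=1/2$.

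\begin{lemma}\label{le:gd}
Let $B\subset[-1,1]^N$ with $1\le\#B\le m$, and let $\beta\in(0,1)$. There is a
predictor $\Psi$ whose error map $Y$ satisfies, for all $w,w'\in\R^N$, $b\in B$ and
$i\le N$,
\[
 (1-\beta)|Y(w)-Y(w')|_i^2\le|w-w'|_i^2,\qquad
 (1-\beta)|Y(w)|_i^2\le|w-b|_i^2+2m/\beta.
\]
\end{lemma}
\begin{proof}
Let $y_j:=(b_j)_{b\in B}\in\R^B$, so that $|y_j|^2\le m$. Let $P$ be the Euclidean
projection onto the probability simplex of $\R^B$, and let $\gamma:=\beta/m$. Fix
$\theta_1$ in the simplex and set
\[
 \Psi_j:=y_j\cdot\theta_j,\qquad Y_j:=w_j-\Psi_j,\qquad
 \theta_{j+1}:=P(\theta_j+\gamma Y_jy_j).
\]
Consider two runs, possibly with different starting points, and denote their
differences by a bar. Since $P$ is nonexpansive and
$2\bar Y_j\bar\Psi_j\le\bar w_j^2-\bar Y_j^2$,
\[
 |\bar\theta_{j+1}|^2\le|\bar\theta_j|^2+2\gamma\bar Y_j\bar\Psi_j+\gamma\beta\bar Y_j^2
 \le|\bar\theta_j|^2+\gamma\big(\bar w_j^2-(1-\beta)\bar Y_j^2\big).
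\]
Hence $(1-\beta)|\bar Y|_i^2\le|\bar w|_i^2+|\bar\theta_1|^2/\gamma$. The first claim
is the case $\bar\theta_1=0$. For the second, compare with the run that has input $b$
and starts at the vertex $b$ of the simplex. Its error is zero, and
$|\bar\theta_1|^2\le2$.
\end{proof}

To lower the exponent we run this predictor on a few representatives of $A$. If its
error becomes large, the input must have entered a sparse part of $A$, and we restart
with the nearby elements only. The hierarchy is reminiscent of the distance oracles
of \cite{TZ}. The point is to make the restart at almost no cost in the Lipschitz
constant.

\begin{proof}[Proof of Theorem \ref{thm:pred}]
We prove by induction on $l\ge0$ that, for all $\eps$ and $N$ and all integers
$m\ge1$ with $\#A\le m^l$, the conclusion holds with the bound
\begin{equation}\label{Rl}
 C(l,\eps)\sqrt m\,(1+\log m)^l.
\end{equation}
The theorem follows by fixing $l\ge1/\alpha$ and taking $m=\lceil(\#A)^{1/l}\rceil$.

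For $l=0$ we have $A=\{a\}$ and take $\Phi\equiv a$. Let $l\ge1$. We may assume
$m^{l-1}<\#A\le m^l$. Let $R'\ge1$ be the bound \eqref{Rl} for $l-1$ and $\eps/2$. Put
\[
 \beta:=\eps^2/256,\qquad p:=1+\log(2m^l),\qquad
 \rho:=C_*(\sqrt m+pR'),\qquad U:=5\rho,
\]
where $C_*$ will be large, depending only on $\eps$. Since $\int_1^\infty\dd q/q=\infty$,
there are $L=L(\eps)$ and a smooth nonincreasing $\eta:[0,\infty)\to[0,1]$ with
\[
 \eta=1\text{ on }[0,1],\qquad\eta=0\text{ on }[L,\infty),\qquad q|\eta'(q)|\le\beta.
\]

\emph{Step 1: representatives.}
Let $A(a,i,r):=\{a'\in A:|a-a'|_i\le r\}$. For $a\in A$ let $\iota(a)$ be the largest
$i\in\{0,\dots,N\}$ with $\#A(a,i,\rho)>m^{l-1}$. Go through $A$ in order of
decreasing $\iota$, and select $a$ if $A(a,\iota(a),\rho)$ is disjoint from the
corresponding sets of the points already selected. The selected set $B$ has at most
$m$ elements. For each $a\in A$ there is $b\in B$ with $\iota(b)\ge\iota(a)$ whose set
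meets that of $a$, and so $|a-b|_{\iota(a)}\le2\rho$.

Let $\Psi,Y$ be given by Lemma \ref{le:gd} for $B$, and put
$Q_i(w):=|Y(w)|_i^2/U^2$. For $C_*$ large, $\rho\ge1+\sqrt{2m/\beta}$. Then
$|Y|_{\iota(a)}\le3\sqrt2\rho\le U$ on $B_1(a)$, so
\begin{equation}\label{Qsmall}
 Q_i\le1\quad\text{on }B_1(a)\quad\text{for }i\le\iota(a).
\end{equation}

\emph{Step 2: definition of the predictor.}
Let $c\in A$ and $1\le i<N$. If $\#A(c,i,\rho/2)\le m^{l-1}$, apply the induction
hypothesis, with $\eps/2$, to the tails $(a_{i+1},\dots,a_N)$ of the points
$a\in A(c,i,\rho/2)$. We obtain a predictor $(\Phi^{c,i}_j)_{j>i}$ in the variables
$w_{i+1},\dots,w_N$. Otherwise put $\Phi^{c,i}:=0$. Let $Z^{c,i}_j:=w_j-\Phi^{c,i}_j$
for $j>i$, and $Z^{c,i}_j:=0$ for $j\le i$. Define the weights
\[
 \pi_i:=\eta(Q_{i-1})-\eta(Q_i),\qquad
 q_{c,i}:=\Big(1-\frac{3|w-c|_i}\rho\Big)_+^p,\qquad
 \psi_{c,i}:=\frac{q_{c,i}}{\max\{\frac12,\sum_{c'\in A}q_{c',i}\}},
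\]
and set
\[
 \Phi_j:=\eta(Q_{j-1})\Psi_j+\sum_{1\le i<j}\pi_i\sum_{c\in A}\psi_{c,i}\Phi^{c,i}_j.
\]
The weights are nonnegative, bounded and Lipschitz. Those with index $i$ depend only
on $w_1,\dots,w_i$. Also $\eta(Q_{j-1})+\sum_{i<j}\pi_i=1$ and $\sum_c\psi_{c,i}\le1$.
Hence $\Phi$ is a predictor.

\emph{Step 3: size of the error.}
From now on we fix $a\in A$ and work on $B_1(a)$. We may assume $\rho\ge6p$. Then
$q_{a,i}\ge1-3p/\rho\ge\frac12$, so $\sum_c\psi_{c,i}=1$.

Call $(c,i)$ \emph{relevant} if $\iota(a)<i<N$ and $|a-c|_i\le\rho/2$. For the other
pairs $\pi_i\psi_{c,i}$ vanishes identically on $B_1(a)$, by \eqref{Qsmall} and
because $\rho/2-1\ge\rho/3$. For a relevant pair,
$a\in A(c,i,\rho/2)\subset A(a,i,\rho)$, and the last set has at most $m^{l-1}$
elements. Thus $Z^{c,i}$ is bounded by $R'$ and is $(1+\eps/2)$-Lipschitz in
$(w_{i+1},\dots,w_N)$. The error map of $\Phi$ is
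\begin{equation}\label{Zformula}
 Z=\big(\eta(Q_{j-1})Y_j\big)_{j=1}^N
 +\sum_{(c,i)\text{ relevant}}\pi_i\psi_{c,i}Z^{c,i}.
\end{equation}
Since $|Y_j|\le3$, we have $Q_j-Q_{j-1}\le9/U^2\le1$. Therefore
$|Z|\le U\sqrt{L+1}+R'$, which is a bound of the form \eqref{Rl}.

\emph{Step 4: Lipschitz constant.}
Take a point of $B_1(a)$ where all the above maps are differentiable, and denote by a
dot the derivative along a unit vector $\xi$. It suffices to prove $|\dot Z|\le1+\eps$.
Let $\dot Y^{\le i}$ be $\dot Y$ with the components after the $i$-th set to zero.
Differentiating \eqref{Zformula} gives $\dot Z=T_1+T_2+T_3$, where
\begin{gather*}
 T_1=\eta(Q_{N-1})\dot Y+\sum\pi_i\psi_{c,i}\big(\dot Y^{\le i}+\dot Z^{c,i}\big),\\
 T_2=\big(\eta'(Q_{j-1})\dot Q_{j-1}Y_j\big)_{j=1}^N,\qquad
 T_3=\sum\big(\dot\pi_i\psi_{c,i}+\pi_i\dot\psi_{c,i}\big)Z^{c,i},
\end{gather*}
and the sums run over the relevant pairs.

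The vector $T_1$ is a convex combination. We have
$|\dot Y|\le(1-\beta)^{-1/2}\le1+\eps/2$, and
\[
 |\dot Y^{\le i}+\dot Z^{c,i}|^2\le(1-\beta)^{-1}|\xi|_i^2+(1+\eps/2)^2(1-|\xi|_i^2)
 \le(1+\eps/2)^2.
\]
Hence $|T_1|\le1+\eps/2$.

Since $|\dot Y|^2\le2$, we have $\dot Q_i^2\le8Q_i/U^2$. Also $Y_j^2=U^2(Q_j-Q_{j-1})$.
Therefore
\[
 |T_2|^2\le8\beta\sum_j|\eta'(Q_{j-1})|\,(Q_j-Q_{j-1}).
\]
This is a Riemann sum of mesh at most $9/U^2$, and $\int_0^\infty|\eta'|=1$. For $C_*$
large the sum is at most $2$, and $|T_2|\le4\sqrt\beta=\eps/4$.

To estimate $T_3$, write
\[
 \dot\pi_i=\big(\eta'(Q_{i-1})-\eta'(Q_i)\big)\dot Q_{i-1}-2\eta'(Q_i)Y_i\dot Y_i/U^2.
\]
This vanishes unless $Q_{i-1}<L$, and in that case $Q_i\le L+1$. Summing over these
indices and using the Cauchy--Schwarz inequality,
\[
 \sum_i|\dot\pi_i|\le\frac{\|\eta''\|_\infty(L+1)\sqrt{8L}+\|\eta'\|_\infty\sqrt{8(L+1)}}{U}
 =:\frac{C_\eps}\rho.
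\]
Next, $|\dot q_{c,i}|\le(3p/\rho)\,q_{c,i}^{1-1/p}$. By H\"older's inequality and
$\sum_cq_{c,i}\ge\frac12$,
\[
 \sum_c|\dot\psi_{c,i}|\le2\,\frac{\sum_c|\dot q_{c,i}|}{\sum_cq_{c,i}}
 \le\frac{6p}\rho(2\#A)^{1/p}\le\frac{18p}\rho.
\]
Thus $|T_3|\le(C_\eps+18p)R'/\rho\le\eps/4$ for $C_*$ large, and the induction is complete.
\end{proof}

\subsection{Decomposition of the increments}

The next result splits each increment into a part that is small in $L^2$ and a part
that essentially needs no new crack. Its constants depend on the jump sets only
through their area.

\begin{proposition}\label{prop:dec}
Given $C_0\ge1$ and $\eps\in(0,1)$, there are $C$ and $N_0$ with the following
property. Let $N\ge N_0$ and let $w_1,\dots,w_N\in\cV$ satisfy
\[
 \max_i\|w_i\|_\infty\le C_0,\qquad\sum_i\|\nabla w_i\|^2\le C_0,\qquad
 \cH\Big(\bigcup_iJ_{w_i}\Big)\le C_0.
\]
Set $J_i:=\bigcup_{j<i}J_{w_j}$. Then there are a set $\Gamma\subset\overline\Omega$,
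numbers $\gamma_i\in(0,1]$ and functions $z_i,\varphi_i\in\cV$ such that
\begin{gather}
 \gamma_iw_i=z_i+\varphi_i,\qquad J_{\varphi_i}\subset J_i\cup\Gamma,\qquad
 \cH(\Gamma)\le CN^{-3},\label{dec1}\\
 \sum_i\|\nabla z_i\|^2\le(1+\eps)^2\sum_i\|\nabla w_i\|^2,\qquad
 \sum_i\|z_i\|^2\le\eps,\qquad\sum_i(1-\gamma_i)\le\eps N.\label{dec2}
\end{gather}
\end{proposition}

\begin{proof}
Dividing by $C_0$ and decreasing $\eps$, we may assume that $w=(w_1,\dots,w_N)$ takes
values in $[-1,1]^N$. Constants $C$ depend only on $C_0$, $\eps$ and $\Omega$.

For $r\le1$ let $\Pi_r$ be the operator that averages over the cubes of a grid of side
$r$. At most $Cr^{-n}$ cubes meet $\Omega$. The translation estimate
$\int|y(x+h)-y(x)|\dd x\le|h|\,|Dy|(\R^n)$ gives
\begin{equation}\label{grid}
 \int_{\R^n}|y-\Pi_ry|\dd x\le2^n\sqrt n\,r\,|Dy|(\R^n)\qquad\text{for }y\in BV(\R^n;\R^N).
\end{equation}

\emph{Step 1: the model sequences.}
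Let $A$ be the set of values of $\Pi_rw$ for $r=N^{-9}$. Then $0\in A$ and
$\#A\le CN^{9n}$. Since $|Dw|(\R^n)\le C\sqrt N$, the set
$O:=\{x:\dist(w(x),A)>\frac12\}\subset\Omega$ has Lebesgue measure $|O|\le CN^{-8}$.
Apply Theorem \ref{thm:pred} with $\alpha=1/(72n^2)$. We get a predictor $\Phi$ whose
error map $Z$ is $(1+\eps)$-Lipschitz and bounded by $R$ on each $B_1(a)$, where
\[
 1\le R^2\le CN^{1/(4n)}.
\]

\emph{Step 2: cutting away the exceptional set.}
Let $\zeta_i:=\min_{a\in A}|w-a|_{i-1}$. These functions increase with $i$, and
$\zeta_1=0$. They satisfy $\zeta_i\in\cV(J_i)$, $|\nabla\zeta_i|\le|\nabla w|$ and
$\{\zeta_i>\frac12\}\subset O$. By the coarea formula in $BV$,
\[
 \int_{1/2}^1\sum_i\cH\big(\partial^*\{\zeta_i>\theta\}\setminus J_i\big)\dd\theta
 \le N\int_O|\nabla w|\dd x\le CN^{-3}.
\]
So we can fix $\theta\in(\frac12,1)$ such that the sets $O_i:=\{\zeta_i>\theta\}\subset O$
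have finite perimeter and $\Gamma:=\bigcup_i(\partial^*O_i\setminus J_i)$ satisfies
$\cH(\Gamma)\le CN^{-3}$. Define
\[
 f_i:=\big(\Phi_i(w)-\Phi_i(0)\big)\chi_{\R^n\setminus O_i}\in\cV(J_i\cup\Gamma),\qquad
 y_i:=w_i-f_i.
\]
We have $|y|\le3\sqrt N$ everywhere. Outside $O$ we have $y=Z(w)-Z(0)$, so
$|y|\le2R$ there. We claim that
\begin{equation}\label{grady}
 |\nabla y|\le(1+\eps)|\nabla w|\qquad\text{a.e.}
\end{equation}
Given $x$, let $j$ be the largest index with $x\notin O_j$, and pick $a\in A$ with
$|w(x)-a|_{j-1}<1$. The map $(Z_1,\dots,Z_j)$ depends only on the first $j$ variables.
It is $(1+\eps)$-Lipschitz near $(w_1(x),\dots,w_{j-1}(x),a_j)$, as one sees by
freezing the other variables at those of $a$. It commutes with translations of the
$j$-th variable, so it is also $(1+\eps)$-Lipschitz near $(w_1(x),\dots,w_j(x))$. On
the set of points with a given $j$ we have $y_i=Z_i(w)-Z_i(0)$ for $i\le j$ and
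$y_i=w_i$ for $i>j$. The chain rule and the locality of the approximate gradient
give \eqref{grady}.

\emph{Step 3: the Gram matrix.}
Let $G:=\big((y_i,y_j)\big)_{i,j}$, with eigenvalues $\nu_1\ge\nu_2\ge\dots\ge0$. Let
$\tilde y$ be the pointwise projection of $y$ onto the closed ball of radius $2R$ in
$\R^N$. Then $\|y-\tilde y\|^2\le9N|O|$ and $|D\tilde y|(\R^n)\le CR$. By \eqref{grid}
with $r=N^{-1/(2n)}$,
\[
 \int_{\R^n}|y-\Pi_r\tilde y|^2\dd x\le CN^{-7}+CR^2r\le CN^{-1/(4n)}.
\]
The components of $\Pi_r\tilde y$ lie in a subspace of $L^2(\R^n)$ of dimension
$d\le C\sqrt N$. By the Eckart--Young theorem on low-rank approximation,
$\sum_{j>d}\nu_j\le CN^{-1/(4n)}$. Since $\nu_1\le\tr G\le CN$, for $N$ large we obtain
\begin{equation}\label{logdet}
 \log\det(\mathrm{Id}+NG)\le d\log(1+CN^2)+N\sum_{j>d}\nu_j\le\eps N.
\end{equation}

\emph{Step 4: a linear filter.}
Let $\Theta$ be the inverse of the Cholesky factor of $\mathrm{Id}+NG$. It is lower
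triangular, with positive diagonal entries $\gamma_i$, and
\[
 \Theta\Theta^T+N\,\Theta G\Theta^T=\mathrm{Id}.
\]
In particular $\Theta$ is a contraction and $\gamma_i\le1$. Put $z:=\Theta y$. Then
$\varphi_i:=\gamma_iw_i-z_i=\gamma_if_i-\sum_{j<i}\Theta_{ij}y_j$ belongs to
$\cV(J_i\cup\Gamma)$, which proves \eqref{dec1}. The first inequality of \eqref{dec2}
follows from \eqref{grady}. Finally,
\[
 N\sum_i\|z_i\|^2=N-\tr(\Theta\Theta^T)\le\sum_i(1-\gamma_i^2)
 \le-\sum_i\log\gamma_i^2=\log\det(\mathrm{Id}+NG).
\]
Together with \eqref{logdet} and $1-\gamma_i\le1-\gamma_i^2$, this gives the other two.
\end{proof}

\section{Energy inequalities: proof of Theorem \ref{thm:lower}}\label{sec:ineq}

Write $u(s):=v(s)+g(\sft(s))$ and $e(s):=\frac12\|\nabla u(s)\|^2$. Call $s$ stable if
$\vartheta(s)$ is stable at time $\sft(s)$. Constants $C$ may depend on the path, but
not on $N$ or $\eps$ below.

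\emph{Step 1: reduction to a null set of levels.}
We argue as in Zygmund's monotonicity lemma \cite{Saks}. We may assume $F(E^+)<F(E^-)$.
For $y\in(F(E^+),F(E^-))$ let $s_y:=\sup\{s\in E:F(s)\ge y\}$. Since $F$ is the sum of
a continuous function and a nondecreasing one, $F(s_y)\ge y$, and so $s_y<E^+$.

If $s_y=I^-$ for a hole $I$, then $y\in(F(I^+),F(I^-)]$. Otherwise $E$ accumulates at
$s_y$ from the right, and the same property of $F$ gives $F(s_y)=y$. Let $S$ be the set
of stable points $s_y$ of this second kind. Then $F$ is decreasing on $S$. Apart from
countably many levels, $(F(E^+),F(E^-))$ is covered by $F(S)$ and the intervals
$(F(I^+),F(I^-)]$. It remains to prove that $F(S)$ is Lebesgue negligible.

\emph{Step 2: subdivision of the path.}
Let $s\le s'$ with $s'$ stable, and let $w:=v(s')-v(s)\in\cV(K(s'))$. Then
$(\nabla u(s'),\nabla w)=0$, whence
\[
 e(s)-e(s')=\tfrac12\|\nabla u(s')-\nabla u(s)\|^2
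 -\big(\nabla u(s'),\nabla g(\sft(s'))-\nabla g(\sft(s))\big)
\]
and $(\nabla u(s),\nabla w)=(\nabla u(s)-\nabla u(s'),\nabla w)$. Recall that $g$ is
Lipschitz. For $C_1$ large, the bounded function $\kappa:=C_1\sft-e$ therefore satisfies
\begin{equation}\label{clock}
 \|\nabla w\|^2+|(\nabla u(s),\nabla w)|\le C\big(\kappa(s')-\kappa(s)\big).
\end{equation}
In particular $\kappa$ is nondecreasing on the set of stable points.

Cover the range of $\kappa$ by $N$ disjoint intervals of length $C/N$. Their preimages
divide $S$ into at most $N$ consecutive nonempty classes $S_i$. As $F$ is decreasing
on $S$, we can choose $s_i\le s_i'$ in $S_i$ with
$F(s_i)-F(s_i')\ge\operatorname{diam}F(S_i)-N^{-2}$. The outer measure of $F(S)$ then
satisfies
\begin{equation}\label{outer}
 |F(S)|\le\frac1N+\sum_i\big(F(s_i)-F(s_i')\big).
\end{equation}
Put $w_i:=v(s_i')-v(s_i)$, $u_i:=u(s_i)$, $K_i:=K(s_i)$ and $K_i':=K(s_i')$. By \eqref{clock},
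\begin{equation}\label{small}
 \|\nabla w_i\|^2+|(\nabla u_i,\nabla w_i)|\le C/N.
\end{equation}
By the definition \eqref{F},
\begin{equation}\label{Fincr}
\begin{aligned}
 F(s_i)-F(s_i')={}&-(\nabla u_i,\nabla w_i)-\tfrac12\|\nabla w_i\|^2-\cH(K_i'\setminus K_i)\\
 &+\int_{\sft(s_i)}^{\sft(s_i')}\big(\nabla v(\sfs(r))-\nabla v(s_i'),\nabla\dot g(r)\big)\dd r.
\end{aligned}
\end{equation}
For all but countably many $r$ in the integral, $\sfs(r)$ is a stable point between
$s_i$ and $s_i'$. Then $\|\nabla v(\sfs(r))-\nabla v(s_i')\|^2\le C/N$ by \eqref{clock}.
So these integrals add up to at most $CN^{-1/2}$.

\emph{Step 3: testing the stability condition.}
Fix $\eps\in(0,1)$. Complete the list of the $w_i$ with zeros to length $N$. These
functions are uniformly bounded, jump only on $K(E^+)$ and satisfy \eqref{small}. So
Proposition \ref{prop:dec} applies for large $N$. For $j<i$ we have
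$J_{w_j}\subset K_j'\subset K_i$. Hence $J_{\varphi_i}\subset K_i\cup\Gamma$ and
$J_{z_i}\subset K_i'\cup\Gamma$. Testing \eqref{S} at $s_i$ with $z_i$ and with
$N^{-3/2}\varphi_i$ gives
\begin{align*}
 -(\nabla u_i,\nabla z_i)&\le\tfrac12\|z_i\|_\lambda^2+\cH(K_i'\setminus K_i)+\cH(\Gamma),\\
 -(\nabla u_i,\nabla\varphi_i)&\le\tfrac12N^{-3/2}\|\varphi_i\|_\lambda^2+N^{3/2}\cH(\Gamma).
\end{align*}
By \eqref{dec1} and \eqref{dec2}, $\sum_i\|\varphi_i\|_\lambda^2\le CN$ and
$N^{5/2}\cH(\Gamma)\to0$. We now write $w_i=(1-\gamma_i)w_i+z_i+\varphi_i$ and sum over
$i$. By \eqref{small} and \eqref{dec2} the terms $(1-\gamma_i)w_i$ contribute at most
$C\eps$, and we obtain
\[
 -\sum_i(\nabla u_i,\nabla w_i)\le\frac{(1+\eps)^2}2\sum_i\|\nabla w_i\|^2
 +\sum_i\cH(K_i'\setminus K_i)+C\eps+o(1)\qquad\text{as }N\to\infty.
\]
Insert this in \eqref{Fincr} and \eqref{outer}, and let $N\to\infty$. We get
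$|F(S)|\le C\eps$. Since $\eps$ is arbitrary, the proof is complete.\qed

\section{Convergence of the discrete approximations}\label{sec:conv}

\subsection{Discrete estimates}

Fix a partition. Write $\sfx^i:=(v^i,K^i)$, $e^i:=\cE(t^i,\sfx^i)$ and $h^i:=\cH(K^i)$.
Let $\Delta u^i:=u^i-u^{i-1}$, and define $\Delta v^i$ and $\Delta g^i$ likewise.
Constants do not depend on the partition. We know that $|v^i|\le2M$, and comparison
with $v=0$ in \eqref{IM} gives $e^i\le C$. Comparison with $v^i+\varphi$ gives, for $i\ge1$,
\begin{equation}\label{dstab}
 -(\nabla u^i,\nabla\varphi)-\lambda(\Delta u^i,\varphi)
 \le\tfrac12\|\varphi\|_\lambda^2+\cH(J_\varphi\setminus K^i)\qquad\text{for every }\varphi\in\cV.
\end{equation}
In particular the left-hand side vanishes on $\cV(K^i)$. Hence, for $j<i$,
\begin{equation}\label{dorth}
 \cE(t^i,\sfx^j)-e^i=\tfrac12\|\nabla v^i-\nabla v^j\|^2+\lambda(\Delta u^i,v^i-v^j).
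\end{equation}
Set $p^i:=\frac12\|\Delta v^i\|_\lambda^2+\frac\lambda2\|\Delta u^i\|^2$. Since
$\Delta u^i-\Delta v^i=\Delta g^i$, the case $j=i-1$ reads
\begin{equation}\label{dbal}
 e^i+p^i=\cE(t^i,\sfx^{i-1})+\tfrac\lambda2\|\Delta g^i\|^2
 =e^{i-1}+\int_{t^{i-1}}^{t^i}\cP(r,\sfx^{i-1})\dd r+\tfrac\lambda2\|\Delta g^i\|^2.
\end{equation}
The middle expression is the value of the functional in \eqref{IM} at $v^{i-1}$. So
minimality yields
\begin{equation}\label{dmin}
 h^i-h^{i-1}+\tfrac\lambda2\|\Delta u^i\|^2\le p^i.
\end{equation}

In the spirit of \cite{EM} and \cite[Sec.~5]{MS}, we parametrize the discrete solution
by time plus dissipated energy. Let
\[
 s^i:=t^i+\sum_{1\le j\le i}p^j,\qquad q^i:=\sum_{1\le j\le i}\tfrac\lambda2\|\Delta u^j\|^2.
\]
By \eqref{dbal}, all $s^i$ lie in a fixed interval $[0,\bar s]$, and
$|e^i-e^j|\le C|s^i-s^j|$. By \eqref{dmin},
\begin{equation}\label{mono}
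 t^i,\quad h^i,\quad q^i\quad\text{and}\quad s^i-t^i-h^i-q^i\quad\text{are nondecreasing in }i.
\end{equation}
Finally, \eqref{dorth} and $\lambda\|\Delta u^i\|^2\le2p^i$ give
\begin{equation}\label{holder}
 \|\nabla v^i-\nabla v^j\|^2\le C|s^i-s^j|^{1/2}.
\end{equation}

\subsection{Compactness}

We add the subscript $k$ for the partition $\tau_k$, and do not relabel subsequences.

\begin{lemma}\label{le:comp}
For every sequence of indices $i_k$ there is a subsequence along which
\[
 t_k^{i_k}\to t,\qquad K_k^{i_k}\wto K,\qquad\|v_k^{i_k}-v\|_\lambda\to0,
\]
with $v\in\cV(K)$ and $|v|\le2M$. If $i_k\ge1$ and $p_k^{i_k}\to0$, then $(v,K)$ is
stable at time $t$.
\end{lemma}
\begin{proof}
The case where $i_k=0$ infinitely often is trivial, so let $i_k\ge1$ and drop the
superscript. We may assume $t_k\to t$, $K_k\wto K$, $v_k\wto v\in\cV(K)$, and
$\lambda\Delta u_k\to\xi$ weakly in $L^2$. Let $u=v+g(t)$. By Proposition
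\ref{prop:cracks} iv), \eqref{dstab} passes to the limit:
\[
 -(\nabla u,\nabla\varphi)-(\xi,\varphi)\le\tfrac12\|\varphi\|_\lambda^2+\cH(J_\varphi\setminus K)
 \qquad\text{for every }\varphi\in\cV.
\]
If $p_k\to0$, then $\xi=0$ and this is \eqref{S}. In any case the left-hand side vanishes
for $\varphi=v$. Thus
\[
 \|\nabla v_k\|^2=-(\nabla g(t_k),\nabla v_k)-\lambda(\Delta u_k,v_k)
 \to-(\nabla g(t),\nabla v)-(\xi,v)=\|\nabla v\|^2,
\]
and the gradients converge strongly.
\end{proof}

\paragraph{\em The limit path.}
We extract a subsequence with the following three properties.
\begin{enumerate}[a)]
\item The sets $\{s_k^i\}_i$ converge in the Hausdorff distance to a compact set $E$,
with $E^-=0$.
\item Regard $t_k^i,h_k^i,q_k^i,\nabla v_k^i$ as functions of $s_k^i$. Interpolate them
affinely and extend them by constants to $[0,\bar s]$. These interpolants converge
uniformly to continuous maps $\sft,\sfh,\sfq$ and $\mathsf G:[0,\bar s]\to L^2$. This
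follows from \eqref{mono}, \eqref{holder}, Lemma \ref{le:comp} and the
Arzel\`a--Ascoli theorem.
\item Let $i_k(s)$ be the first index minimizing $|s_k^i-s|$, and let $j_k(t)$ be the
first index with $t_k^j\ge t$. For all $s$ and $t$,
\[
 K_k^{i_k(s)}\wto K(s),\qquad K_k^{j_k(t)}\wto\tilde K(t),\qquad s_k^{j_k(t)}\to\hat\sfs(t)\in E.
\]
Here we use Proposition \ref{prop:cracks} i) and Helly's theorem.
\end{enumerate}
By Lemma \ref{le:comp}, for each $s\in E$ there is $v(s)\in\cV(K(s))$ with $|v(s)|\le2M$
and $\nabla v(s)=\mathsf G(s)$. Put $\vartheta:=(v,K)$. Then $\vartheta(0)=(v_0,K_0)$ and
\begin{equation}\label{hlsc}
 \cH(K(s))\le\sfh(s),\qquad\cH(K(0))=\sfh(0).
\end{equation}

For $I\in\Holes(E)$ let $m_k=m_k(I)$ be the first index such that $s_k^{m_k}$ exceeds the
midpoint of $I$. Then $s_k^{m_k-1}\to I^-$ and $s_k^{m_k}\to I^+$. Since $|\tau_k|\to0$,
we get $\sft(I^-)=\sft(I^+)$. So $(\sft,\vartheta)$ is a monotone path on $E$, with
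$\sft(E)=[0,T]$.

If $E$ accumulates at $s$ from the left, then $s_k^{i_k(s)-1}\to s$ and
$p_k^{i_k(s)}\to0$. By Lemma \ref{le:comp}, $\vartheta(s)$ is stable. This covers all but
countably many points of $E$.

For all but countably many $r$ the fibre $E_r:=E\cap\sft^{-1}(r)$ is a single point, and
then $s_k^{j_k(r)-1}\to\sfs(r)$. We sum \eqref{dbal}, note that
$\sum_i\|\Delta g_k^i\|^2\le C|\tau_k|$, and use dominated convergence to obtain
\begin{equation}\label{limbal}
 \cE(\sft(s),\vartheta(s))+s-\sft(s)=\cE(0,\vartheta(0))
 +\int_0^{\sft(s)}\cP(r,\vartheta(\sfs(r)))\dd r,\qquad s\in E.
\end{equation}
Define the energy defect $\mu(s):=s-\sft(s)-\sfh(s)+\sfh(0)$. By \eqref{mono}, both $\sfq$
and $\mu-\sfq$ are nondecreasing, and they vanish at $0$. In terms of \eqref{F},
identity \eqref{limbal} becomes
\begin{equation}\label{Fmu}
 F(0)-F(s)=\mu(s)+\sfh(s)-\cH(K(s)).
\end{equation}

\subsection{Identification of the energy defect}

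\begin{proposition}\label{prop:defect}
For every $s\in E$ we have $\cH(K(s))=\sfh(s)$ and
\begin{equation}\label{atomic}
 \mu(s)=\sum_{I\in\Holes(E),\ I^+\le s}\big(\mu(I^+)-\mu(I^-)\big),\qquad
 \sfq(s)=\GapVar(\vartheta,E\cap[0,s]).
\end{equation}
In particular $\vartheta:E\to X$ is continuous. Moreover:
\begin{enumerate}[i)]
\item $\vartheta(I^+)\in\rmM(\sft(I^-),\vartheta(I^-))$ for every $I\in\Holes(E)$;
\item if $s_k^{i_k}\to s$ and $K_k^{i_k}\wto K'$ along a subsequence, then $K'=K(s)$;
\item $\vartheta(s)$ is stable at time $\sft(s)$ for every accumulation point $s$ of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $I\in\Holes(E)$ and let $t:=\sft(I^\pm)$. Consider any subsequence along which
$\sfx_k^{m_k-1}$ and $\sfx_k^{m_k}$ converge as in Lemma \ref{le:comp}, with limits
$\sfx^\pm=(v^\pm,K^\pm)$. For large $k$ we have $i_k(I^-)\le m_k-1$ and $m_k\le i_k(I^+)$.
Therefore
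\[
 K(I^-)\subset K^-\subset K^+\subset K(I^+),\qquad\nabla v^\pm=\nabla v(I^\pm),
\]
and
\[
 \delta(\sfx^-,\sfx^+)\le\tfrac\lambda2\|v^+-v^-\|^2=\sfq(I^+)-\sfq(I^-).
\]
Given $\varphi\in\cV$, take $\varphi_k$ from Proposition \ref{prop:cracks} iv) for the
cracks $K_k^{m_k-1}$. Compare $v_k^{m_k}$ with $v_k^{m_k-1}+\varphi_k$ in \eqref{IM}, pass
to the limit, and take the infimum over $\varphi$. This gives the first inequality in
\begin{equation}\label{hole}
\begin{aligned}
 \cE(t,\sfx^+)+\sfh(I^+)-\sfh(I^-)+\sfq(I^+)-\sfq(I^-)
 &\le\cE(t,\sfx^-)-\cR(t,\sfx^-)\\
 &\le\cE(t,\sfx^+)+\cH(K^+\setminus K^-)+\delta(\sfx^-,\sfx^+),
\end{aligned}
\end{equation}
and the second follows from \eqref{R}. Consequently
\begin{equation}\label{holearea}
 \sfh(I^+)-\sfh(I^-)\le\cH(K^+\setminus K^-)\le\cH(K(I^+))-\cH(K(I^-)).
\end{equation}
By \eqref{Fmu}, this implies $F(I^-)-F(I^+)\le\mu(I^+)-\mu(I^-)$.

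We now apply Theorem \ref{thm:lower} on $E\cap[0,s]$. Since $\mu$ is nondecreasing,
\[
 \mu(s)+\sfh(s)-\cH(K(s))\le\sum_{I\in\Holes(E),\ I^+\le s}\big(\mu(I^+)-\mu(I^-)\big)\le\mu(s).
\]
In view of \eqref{hlsc}, this proves $\cH(K(s))=\sfh(s)$ and the first identity of
\eqref{atomic}.

It follows that \eqref{holearea} consists of equalities, so $\sfx^\pm=\vartheta(I^\pm)$
in $X$. Then \eqref{hole} consists of equalities as well. This proves i), and shows that
$\sfq(I^+)-\sfq(I^-)=\delta(\vartheta(I^-),\vartheta(I^+))$. The function $\mu$ is the sum
of its increments over the holes, so the same is true of its nondecreasing parts $\sfq$
and $\mu-\sfq$. This is the second identity of \eqref{atomic}.

In ii) we have $\cH(K')\le\sfh(s)=\cH(K(s))$, so it suffices to show $K'\supset K(s)$. This
is clear if $s=0$. If $s=I^+$, then $i_k\ge m_k$ for large $k$, and we have just seen that
every limit of $K_k^{m_k}$ equals $K(I^+)$. Otherwise $E$ accumulates at $s$ from the left.
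Then $K'\supset K(r)$ for all $r<s$ in $E$, and $\cH(K(s)\setminus K(r))\to0$ as $r\uparrow s$.

In iii) it remains to consider a point $s$ where $E$ accumulates from the right. The
indices $i_k:=i_k(s)+1$ satisfy $s_k^{i_k}\to s$ and $p_k^{i_k}\to0$. The claim follows
from Lemma \ref{le:comp} and ii).
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{thm:main}}

Define $\sfx(t):=\vartheta(\hat\sfs(t))$. Here $\hat\sfs(t)\in E_t$, $\hat\sfs(0)=0$ and
$\hat\sfs(T)=E^+$. Claim i) follows from b), c) and Proposition \ref{prop:defect}, which
gives in particular $\tilde K(t)=K(\hat\sfs(t))$.

Since $\vartheta$ and $\sft$ are continuous, $\sfx(t\pm)=\vartheta(E_t^\pm)$. By
\eqref{limbal}, $\cE(t,\vartheta(s))+s$ is constant on $E_t$. So $t\in\mathrm J_\sfx$ if and
only if $E_t$ has more than one point. If $E_t$ is a single point, it is an accumulation
point of $E$, and $\sfx(t)$ is stable.

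Let $s\le s'$ belong to $E_t$ and put $E':=E\cap[s,s']$. By Proposition \ref{prop:defect} i),
each hole of $E'$ satisfies
\[
 \mu(I^+)-\mu(I^-)=F(I^-)-F(I^+)=\delta(\vartheta(I^-),\vartheta(I^+))+\cR(t,\vartheta(I^-)).
\]
By Proposition \ref{prop:defect} iii), $\cR$ vanishes at all the other points of
$E'\setminus\{s'\}$. Hence \eqref{atomic} and \eqref{Fmu} yield
\[
 \Trc(t,\vartheta,E')=\sfd(\vartheta(s),\vartheta(s'))+\mu(s')-\mu(s)
 =\cE(t,\vartheta(s))-\cE(t,\vartheta(s')).
\]
By Corollary \ref{cor:c} this transition is optimal, and
\begin{equation}\label{Deltac}
 \Delta_\sfc(t,\vartheta(s),\vartheta(s'))=\mu(s')-\mu(s).
\end{equation}
Taking $\vartheta_t:=\vartheta|_{E_t}$ proves ii).

Every hole of $E\cap[0,\hat\sfs(t)]$ lies in exactly one of the intervals
$[E_r^-,\hat\sfs(r)]$ with $0<r\le t$, or $[\hat\sfs(r),E_r^+]$ with $0\le r<t$. Thus
\eqref{atomic} and \eqref{Deltac} give $\Jmp(\sfx,[0,t])=\mu(\hat\sfs(t))$. Since
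$\hat\sfs=\sfs$ outside a countable set, \eqref{Fmu} at $s=\hat\sfs(t)$ is the energy
balance \eqref{EB}.

Finally, consider the measures on $[0,T]$ with mass $\frac\lambda2\|\Delta u_k^i\|^2$ at
$t_k^i$. Their total masses converge to $\sfq(E^+)$. For $t>0$ their value on $[0,t]$ lies
between $q_k^{j_k(t)-1}$ and $q_k^{j_k(t)}$. If $t\notin\mathrm J_\sfx$, both bounds
converge to
\[
 \sfq(\hat\sfs(t))=\sum_{r\in\mathrm J_\sfx,\ r\le t}\GapVar(\vartheta_r,E_r),
\]
by \eqref{atomic}. This proves iii).\qed

\end{document}
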